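\documentclass[prd,aps,10pt,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\Hl}{\mathcal{H}}
\newcommand{\TEW}{T_{\rm EW}}
\newcommand{\Tb}{T_{\rm b}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\TeV}{\,{\rm TeV}}
\newcommand{\MeV}{\,{\rm MeV}}

\begin{document}

\title{Baryogenesis in the Wake of Exploding Primordial Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shock from an exploding primordial black hole briefly restores electroweak symmetry. The existing model of baryon production at the shock front needs a dimension-5 operator with $\Lambda\lesssim2\TeV$, which electric dipole moment (EDM) limits exclude. We show that the expanding plasma behind the front can be a much stronger source. Expansion gives a chemical potential to a complex singlet scalar with a softly broken $U(1)$ symmetry. One dimension-5 operator passes it to tau leptons, and sphalerons convert the result to baryon number. For a self-similar blast wave we obtain the yield in closed form, with washout included and no dependence on a wall profile. At $\Lambda=10\TeV$ each explosion makes several thousand times more baryons than in the shock-front model. This suffices for the observed asymmetry, with an electron EDM well below the present limit.
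\end{abstract}

\maketitle

{\bf\emph{Introduction.}} Electroweak sphalerons violate baryon number \cite{KRS}, but they can generate the baryon asymmetry of the universe (BAU) only out of equilibrium \cite{Sakharov}. Klipfel, Vanvlasselaer, Trifinopoulos, and Kaiser \cite{KVTK,VTKK} have proposed that exploding primordial black holes (PBHs) provide this condition. Each explosion launches a shock that heats the plasma above the crossover temperature $\TEW\simeq162\GeV$, and the shock front acts as a bubble wall.

With a singlet scalar coupled to the top quark through a CP-violating (CPV) dimension-5 operator, Ref.~\cite{KVTK} obtains the observed BAU for $\Lambda\sim1$--$2\TeV$. It also notes that precision measurements require $\Lambda\gtrsim10\TeV$ for that operator, where the yield is at most a few percent of the observed value. Adding PBHs does not help, because they also add entropy. Cheng and Huang \cite{CH} have since applied the mechanism to a specific PBH formation model, and reach about a tenth of the observed BAU at $\Lambda=1\TeV$.

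Here we obtain the full BAU from the same explosions at $\Lambda=10\TeV$, consistently with EDM limits. We again add one singlet and one dimension-5 operator to the Standard Model (SM), but the singlet is complex and couples to the tau lepton. The asymmetry is made behind the front, where the plasma expands about $10^9$ times faster than the universe does. Sphalerons are in equilibrium there, and baryon number tracks the local expansion rate until they switch off.

Our ingredients have precedents. CP asymmetries from nearly degenerate mixing states underlie resonant, oscillation, and soft leptogenesis \cite{Pilaftsis,ARS,Soft,GH}, and a small mass splitting can generate the charge of a complex scalar \cite{LSM}. Our quasi-static solution of the kinetic equations follows the strong-washout method of Ref.~\cite{GGK}. The use of right-handed lepton number to bias sphalerons is also well known \cite{CDEO,Dick,dVPV}. Near PBHs, baryogenesis has been studied in outflows through a stationary Higgs wall \cite{Nagatani,RSS} and from Hawking-emitted neutrinos that decay in static hot spots \cite{Gunn}. (See Refs.~\cite{Asaka,CapriniNo,VY} for other uses of local heating and shocks.) What we add is a direct relation between the singlet chemical potential and the fluid expansion, and the resulting yield of a blast wave.

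We first derive that relation. We then compute the baryon number from one explosion, bound the dilution by the PBH population, and check the EDM. The calculation is analytic. It idealizes the flow as a self-similar blast wave whose energy is taken from Refs.~\cite{KVTK,VTKK}.

{\bf\emph{Baryogenesis Mechanism.}} Let $\mathcal S=(\phi_1+i\phi_2)/\sqrt2$ be a gauge singlet and $\Phi$ the Higgs doublet. We take
\begin{equation}
\begin{split}
-\mathcal L\supset{}&\tfrac12m_1^2\phi_1^2+\tfrac12m_2^2\phi_2^2+m_{12}^2\phi_1\phi_2+A\phi_1\Phi^\dagger\Phi\\
&+\Big(\frac{\mathcal S^\dagger}{\Lambda}\,\overline L_\tau\Phi\,\tau_R+{\rm h.c.}\Big),
\end{split}
\label{L}
\end{equation}
with $m_1\simeq m_2\simeq m$ and negligible singlet quartic couplings. The dimension-5 operator respects a $U(1)$ under which $\mathcal S$ and $\tau_R$ have equal charge. The parameters $A$, $m_{12}^2$, and $m_1^2-m_2^2$ break it softly, so it is technically natural for them to be small. The term $m_{12}^2$ violates CP. Our benchmark is
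\begin{equation}
\begin{gathered}
\Lambda=10\TeV,\quad m=1\TeV,\quad A=30\GeV,\\
|m_{12}^2|=\tfrac12|m_1^2-m_2^2|=25\GeV^2 .
\end{gathered}
\label{bench}
\end{equation}
These splittings are of the size of the loop correction $(A^2/8\pi^2)\ln(\Lambda^2/m^2)\simeq50\GeV^2$.

The singlets are described by a $2\times2$ matrix of occupation numbers $f_{ij}(x,p)$ \cite{SR}. The excess of $\mathcal S$ over $\overline{\mathcal S}$ is $q=2\,{\rm Im}f_{12}$. If we neglect the dimension-5 operator for the moment, $\phi_2$ has no collisions, and its abundance changes only by mixing:
\begin{equation}
p\cdot\partial f_{22}=\tfrac12m_{12}^2\,q .
\label{ward}
\end{equation}
Mixing and the decays $\phi_1\leftrightarrow\Phi\Phi^\dagger$ are much faster than the flow. They hold $f_{22}$ close to the local Bose distribution $f_{\rm eq}(p\cdot u/T)$, so Eq.~\eqref{ward} determines $q$.

In an ideal radiation fluid, the hydrodynamic equations give $\partial_\mu\ln T=u\cdot\partial u_\mu-\Hl u_\mu$, where $\Hl\equiv\partial\cdot u/3$ is the local expansion rate and the signature is $(+,-,-,-)$. It follows that
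\begin{equation}
p\cdot\partial f_{\rm eq}=-\frac{f_{\rm eq}(1+f_{\rm eq})}{T}\big(m^2\Hl+\sigma_{\mu\nu}p^\mu p^\nu\big).
\label{drive}
\end{equation}
The term with the shear tensor $\sigma_{\mu\nu}$ averages to zero over directions. The remainder gives $q=2(\mu_S/T)f_{\rm eq}(1+f_{\rm eq})$, with a momentum-independent chemical potential
\begin{equation}
\mu_S=-\frac{m^2}{m_{12}^2}\,\Hl .
\label{muS}
\end{equation}
A cooling plasma must shed its $\phi_2$ quanta, and it can do so only by carrying a net $\mathcal S$ charge. Weaker mixing requires a larger charge. Restoring the dimension-5 operator multiplies Eq.~\eqref{muS} by an efficiency $\xi\le1$, which is $0.8$ for the benchmark. See Appendix~\ref{app:kin}.

The same operator passes the charge to $\tau_R$, in competition with the tau Yukawa coupling. With $\mathcal A\equiv\mu_{\tau_R}+\mu_\Phi-\mu_{L_\tau}$,
\begin{equation}
\partial_\mu(n_{\tau_R}u^\mu)=C_\Lambda(\xi\mu_S-\mathcal A)-C_\tau\mathcal A .
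\label{rate}
\end{equation}
At $\TEW$ we find $C_\Lambda=3.0\times10^{-8}\,T^3$, while $C_\tau\simeq2\times10^{-7}\,T^3$ \cite{BS}. Sphaleron equilibrium at $B-L=0$ gives $n_B=T^2\mathcal A/23$ (Appendix~\ref{app:chem}). The baryon density therefore relaxes to
\begin{equation}
n_B=-\frac{T^2}{23}\,\zeta\xi\,\frac{m^2}{m_{12}^2}\,\Hl,\qquad
\zeta\equiv\frac{C_\Lambda}{C_\Lambda+C_\tau}\simeq0.13,
\label{nB}
\end{equation}
at a rate $W=46(C_\Lambda+C_\tau)/5T^2\simeq3.4\times10^{-4}\GeV$. An excess of matter requires $m_{12}^2<0$.

{\bf\emph{PBH Emission.}} We adopt the explosion model of Refs.~\cite{KVTK,VTKK}. A PBH of mass $M$ has temperature $T_H=M_{\rm pl}^2/M$, power $P_0/M^2$ with $P_0=9.37\times10^{73}\GeV^4$, and lifetime $M^3/3P_0$. In a background of temperature $\Tb$, its radiation thermalizes over the length
\begin{equation}
L_{\rm LPM}=\frac{1}{\alpha_s^2\Tb}\sqrt{\frac{6\,k/\Tb}{\pi C_Rg_c\ln(k/\Tb)}},\quad k=4.53\,T_H .
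\end{equation}
The explosion begins at $M_{\rm thres}=[3P_0L_{\rm LPM}(M_{\rm thres})]^{1/3}$ and supplies an energy $E=KM_{\rm thres}$. Their simulations give $K\simeq5$.

We take $\Tb=80\GeV$, well below sphaleron freeze-out, with $\alpha_s=0.12$, $C_R=4/3$, and $g_c=12$. Then $L_{\rm LPM}=3.7\times10^3\GeV^{-1}$ and $E=5.1\times10^{26}\GeV$. We set $g_*=106.75$ throughout.

{\bf\emph{Shock Evolution.}} The relativistic stage of the shock is described by the Blandford--McKee solution \cite{BM,VTKK}. Its front heats the plasma above $\TEW$ out to the radius
\begin{equation}
R=\Big(\frac{17E}{12\pi p_{\rm EW}}\Big)^{1/3}=3.0\times10^5\GeV^{-1},
\label{R}
\end{equation}
where $p_{\rm EW}$ is the pressure at $\TEW$. This is $9\%$ smaller than the radius used in Ref.~\cite{KVTK}.

Elements that are shocked just to $\TEW$ expand at the rate $\Hl_0=1.3\times10^{-5}\GeV$ (Appendix~\ref{app:blast}). Thus $W/\Hl_0\simeq27$, and the plasma has time to reach Eq.~\eqref{nB}. Below $\TEW$ the sphaleron rate drops by a factor of $e$ every $1.2\GeV$ \cite{DRT}, so baryon number freezes at the crossover.

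{\bf\emph{Single PBH Baryon Yield.}} There are two contributions. Every element that cools through $\TEW$ retains the density in Eq.~\eqref{nB}. In addition, heating at the front creates $\phi_2$ quanta and injects charge of the opposite sign. That charge survives only in elements whose proper time $\lambda$ above $\TEW$ is of order $1/W$ or less. To leading order in $\Hl/W$, Appendix~\ref{app:blast} gives
\begin{equation}
N_B^{(1)}=-\frac{T^2\zeta\xi}{23\,s}\frac{m^2}{m_{12}^2}\left[\int\Hl\,dS-\varrho\,\frac{dS}{d\lambda}\Big|_{\lambda=0}\right]_{T=\TEW}.
\label{two}
\end{equation}
Here $s$ is the entropy density and $dS$ is the entropy of a fluid element. For a strong shock the front coefficient obeys $\varrho\le4T\bar E/3m^2$, where $\bar E$ is the mean energy of a reacting singlet. For $m=1\TeV$, $\bar E=7.8\,\TEW$.

In the Blandford--McKee flow, $\int\Hl\,dS=\frac{169}{408}4\pi R^2s$ and $dS/d\lambda=\frac{13}{18}4\pi R^2s$. We arrive at our main result,
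\begin{equation}
\big|N_B^{(1)}\big|\gtrsim\frac{169\pi}{2346}\,(R\TEW)^2\,\frac{\zeta\xi\,m^2}{|m_{12}^2|}\left[1-\frac{272}{117}\frac{\TEW\bar E}{m^2}\right].
\label{main}
\end{equation}
The symbol $\gtrsim$ denotes a lower bound for this flow at leading order in $\Hl/W$. The yield scales with the area of the heated region. It does not depend on the thickness of the front, the Higgs profile, or the magnitude of the sphaleron rate. The Lorentz factor of the shock has also canceled.

For the benchmark, the square bracket equals $0.52$ and
\begin{equation}
\big|N_B^{(1)}\big|\gtrsim1.2\times10^{18}.
\label{num}
\end{equation}
For the same explosion, Eqs.~(6) and (7) of Ref.~\cite{KVTK} give $2.7\times10^{16}\,({\rm TeV}/\Lambda)^2$, with no washout applied. Equation~\eqref{num} exceeds this by a factor of $4\times10^3$ at $\Lambda=10\TeV$. It is about 40 times the shock-front yield at $1\TeV$. These ratios are independent of how the final entropy is normalized.

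{\bf\emph{BAU Yield.}} Consider a narrow population of initial mass $\bar M$ that dominates the universe before it evaporates. This requires an initial energy fraction $\kappa_i\gg10^{-11}$ \cite{KVTK}. Let $\Tb$ be the temperature when the PBHs explode.

Two inequalities bound the dilution. First, the pressure is non-negative, so the energy in a comoving volume cannot grow. The final entropy per PBH thus satisfies $S_1\le4\bar M/3\Tb$. Second, non-negative pressure implies $\dot H\le-3H^2/2$, and hence $H\le2/3t$. Evaluated at the PBH lifetime, this gives $\bar M^3\le2P_0/H(\Tb)$. Therefore
\begin{equation}
|\eta_B|=\frac{|N_B^{(1)}|}{S_1}\ge\frac{3\Tb}{4}\left[\frac{H(\Tb)}{2P_0}\right]^{1/3}\big|N_B^{(1)}\big| .
\label{dil}
\end{equation}

At $\Tb=80\GeV$ we have $H=9.0\times10^{-15}\GeV$, $\bar M\le4.9\times10^5\,$g, and $S_1\le4.6\times10^{27}$. With $\eta_B^{\rm obs}=8.65\times10^{-11}$ and $m=1\TeV$, the yield $Y\equiv|\eta_B|/\eta_B^{\rm obs}$ is
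\begin{equation}
Y\gtrsim3\,\frac{\zeta}{0.13}\,\frac{\xi}{0.8}\,\frac{25\GeV^2}{|m_{12}^2|}\Big(\frac K5\Big)^{2/3}\Big(\frac{\Tb}{80\GeV}\Big)^{29/21}.
\label{Y}
\end{equation}
The last factor uses $M_{\rm thres}\propto\Tb^{-3/7}$, which neglects logarithms. The benchmark overproduces baryons, and a larger $|m_{12}^2|$ gives $Y=1$. As a check, the right side of Eq.~\eqref{dil} gives $Y\simeq0.07$ for the shock-front model at $1\TeV$. This is lower than the value in Ref.~\cite{KVTK} and close to that in Ref.~\cite{CH}.

The explosions are essential. Without them, $\Hl$ in Eq.~\eqref{nB} is the Hubble rate, and $|\eta_B|\lesssim10^{-15}$.

{\bf\emph{Electric Dipole Moments.}} Unlike the wall mechanism, ours needs no large singlet expectation value. The Higgs--singlet mixing angle is only $\theta\simeq Av/(m^2-m_h^2)=7.5\times10^{-3}$, with $v=246\GeV$. The CP-odd $h\tau\tau$ coupling, in units of the SM coupling, satisfies
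\begin{equation}
|\tilde\kappa_\tau|\lesssim\frac{\theta v^2}{2\Lambda m_\tau}=0.013 .
\end{equation}
The two-loop result $|d_e|\simeq4\times10^{-29}|\tilde\kappa_\tau|\,e\,$cm \cite{BHZ} then gives $|d_e|\lesssim5\times10^{-31}\,e\,$cm. The present limit is $4.1\times10^{-30}\,e\,$cm \cite{JILA}.

This estimate assumes a maximal phase between the dimension-5 operator and the tau Yukawa coupling. That phase does not enter the BAU, and if it vanishes the EDM is suppressed further by $m_{12}^2/m^2$. Singlet production at colliders is suppressed by $\theta^2\simeq6\times10^{-5}$. The singlets decay promptly, and the new interactions conserve baryon and lepton number.

{\bf\emph{Discussion.}} We have shown that the blast waves of exploding PBHs can generate the observed BAU with an operator scale of $10\TeV$ and an allowed electron EDM. The gain has two origins. The CPV source acts for the whole time that the plasma is hot, so the slowness of sphalerons no longer limits the conversion. In addition, the approximate $U(1)$ amplifies the response to expansion by $m^2/|m_{12}^2|$. The cost is one more real scalar than in Ref.~\cite{KVTK}, nearly degenerate with the first.

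The main uncertainty is hydrodynamic. The self-similar solution is only a rough description of a PBH explosion, and the two terms in Eq.~\eqref{two} have opposite signs. For the weaker shocks at $\Tb\gtrsim100\GeV$ they may cancel, so we make no claim for that range or for broad mass functions that sample it. Apart from the front speed in $\varrho$, the flow enters Eq.~\eqref{two} through just two numbers, which a simulation could measure directly.

Formally, $Y$ stays fixed at larger $\Lambda$ if $A^2$ and the mass splittings are scaled as $\Lambda^{-2}$. However, the checks in Appendix~\ref{app:valid} are made at $10\TeV$, and they weaken as $\Lambda$ grows.

\appendix

\section{Singlet kinetics}
\label{app:kin}

\paragraph{Efficiency.}
Let $\Gamma_A\simeq A^2/8\pi m$ be the damping rate of $\phi_1$ through the portal. Let $\Gamma_\Lambda(p,T)$ be the damping rate of either component through the dimension-5 operator. Both are rates per unit proper time of the particle, and a dot in this appendix denotes $p\cdot\partial/m$. Define
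\begin{equation}
\delta=\frac{m_{12}^2}{m},\quad D=\frac{m_1^2-m_2^2}{2m},\quad\bar\Gamma=\frac{\Gamma_A}2+\Gamma_\Lambda .
\end{equation}
With $f_{12}=(r+iq)/2$, the density-matrix equations \cite{SR,GH} read
\begin{align}
\dot f_{11}&=-\tfrac12\delta\,q-(\Gamma_A+\Gamma_\Lambda)(f_{11}-f_{\rm eq}),\nonumber\\
\dot f_{22}&=+\tfrac12\delta\,q-\Gamma_\Lambda(f_{22}-f_{\rm eq}),\nonumber\\
\dot r&=Dq-\bar\Gamma r,\label{bloch}\\
\dot q&=-Dr+\delta\,(f_{11}-f_{22})-\bar\Gamma q+\Gamma_\Lambda q_{\mathcal A},\nonumber
\end{align}
where $q_{\mathcal A}=2(\mathcal A/T)f_{\rm eq}(1+f_{\rm eq})$.

To first order in gradients, $\dot f_{11}=\dot f_{22}=\dot f_{\rm eq}$ and $\dot r=\dot q=0$. Write $\Pi=\Gamma_\Lambda(\Gamma_A+\Gamma_\Lambda)$. The first three equations give $f_{11}-f_{22}=(\Gamma_A\dot f_{\rm eq}-\delta\,\bar\Gamma q)/\Pi$ and $r=Dq/\bar\Gamma$. The fourth then gives
\begin{equation}
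q=\frac{\delta\,\Gamma_A\dot f_{\rm eq}+\Pi\,\Gamma_\Lambda q_{\mathcal A}}{\bar\Gamma\,[\delta^2+\Pi(1+D^2/\bar\Gamma^2)]} .
\label{q}
\end{equation}
The first term is $2\xi\dot f_{\rm eq}/\delta$, with
\begin{equation}
\xi=\frac{\Gamma_A}{2\bar\Gamma}\left[1+\frac{\Pi}{\delta^2}\Big(1+\frac{D^2}{\bar\Gamma^2}\Big)\right]^{-1}.
\end{equation}
For the benchmark, $\Gamma_A=36\MeV$ and $|\delta|=|D|=25\MeV$, while the thermal average of $\Gamma_\Lambda$ at $\TEW$ is $1.1\MeV$. Hence $\xi=0.80$, and we neglect its weak momentum dependence. The coefficient of $q_{\mathcal A}$ in Eq.~\eqref{q} is below $10^{-2}$, and we drop it.

The operator produces $\tau_R$ number at the rate $\int d\Pi_p\,m\Gamma_\Lambda(q-q_{\mathcal A})$ per unit volume, where $d\Pi_p=d^3p/[(2\pi)^3E_p]$. Since $\Gamma_\Lambda$ is isotropic in the fluid frame, the shear term in Eq.~\eqref{drive} drops out. This yields Eq.~\eqref{rate} with
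\begin{equation}
C_\Lambda=\frac{2\gamma_\Lambda}{T},\quad\gamma_\Lambda=\int d\Pi_p\,m\Gamma_\Lambda f_{\rm eq}(1+f_{\rm eq}).
\end{equation}

\paragraph{Reaction density.}
We evaluate $\gamma_\Lambda$ with Boltzmann statistics and massless SM particles, and set $z=m/T$. Summed over isospin, $|\mathcal M|^2=4k_L\cdot k_R/\Lambda^2$. The three-body width is then $\Gamma_3=m^3/768\pi^3\Lambda^2$, and decays contribute $\Gamma_3m^2TK_1(z)/2\pi^2$.

For scattering on a Higgs boson, the angular average of $|\mathcal M|^2$ is $2\hat s/\Lambda^2$. For each of the two fermions it is $(\hat s-m^2)/\Lambda^2$. The reduced cross section is therefore $(\hat s-m^2)(2\hat s-m^2)/4\pi\hat s\Lambda^2$. With $y=\sqrt{\hat s}/T$, scatterings contribute
\begin{equation}
\frac{T^6}{128\pi^5\Lambda^2}\int_z^\infty dy\,(y^2-z^2)(2y^2-z^2)K_1(y).
\end{equation}
The integral equals $2z^3K_1+16z^2K_2$.

The mean singlet energy is $mK_2(z)/K_1(z)$ in a decay and $T(y^2+z^2)K_2(y)/[2yK_1(y)]$ in a scattering. Weighted by the latter, the integral becomes $T(2z^4K_2+16z^3K_1+48z^2K_2)$. Altogether,
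\begin{align}
\gamma_\Lambda&=\frac{T^6F_0(z)}{1536\pi^5\Lambda^2},\qquad\bar E=T\,\frac{F_1(z)}{F_0(z)},\\
F_0&=(z^5+24z^3)K_1+192z^2K_2,\nonumber\\
F_1&=192z^3K_1+(z^6+24z^4+576z^2)K_2 .\nonumber
\end{align}
At $z=1000/162$ we have $K_1=1.113\times10^{-3}$ and $K_2=1.393\times10^{-3}$, so $F_0=26.4$ and $F_1=206$. These give the values of $C_\Lambda$ and $\bar E$ in the main text.

\section{From tau chirality to baryon number}
\label{app:chem}

Equation~(4.17) of Ref.~\cite{BS} gives the $2\to2$ part of the Yukawa coefficient. For $y_t^2\simeq0.8$, $g^2\simeq0.41$, and $g'^2\simeq0.13$, it is $1.3\times10^{-3}y_\tau^2T^3$. Collinear processes add about $40\%$. With $y_\tau\simeq10^{-2}$, we round the total up to $C_\tau=2\times10^{-7}T^3$.

We next impose the usual equilibrium conditions \cite{HT}. Let $Q_i,u_i,d_i,\ell_i$ denote chemical potentials, and define
\begin{equation}
\mathcal B\equiv6n_B/T^2=\textstyle\sum_i(2Q_i+u_i+d_i).
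\end{equation}
Strong sphalerons impose $\sum(2Q_i-u_i-d_i)=0$, so $\sum Q_i=\mathcal B/4$. Weak sphalerons then impose $\sum\ell_i=-3\mathcal B/4$.

The electron and muon Yukawa couplings are too slow to act, so $\mu_{e_R}=\mu_{\mu_R}=0$. Since $B/3-L_i=0$ for each flavor,
\begin{equation}
\ell_e=\ell_\mu=\frac{\mathcal B}6,\quad\ell_\tau=-\frac{13\mathcal B}{12},\quad\mu_{\tau_R}=\frac{5\mathcal B}2 .
\end{equation}
The top and bottom Yukawa couplings give $\sum(u_i-d_i)=2\mu_\Phi$. Hypercharge neutrality,
\begin{equation}
\textstyle\sum_i(Q_i+2u_i-d_i-\ell_i)-\mu_{\tau_R}+2\mu_\Phi=0,
\end{equation}
then fixes $\mu_\Phi=\mathcal B/4$. Hence $\mathcal A=23\mathcal B/6$, or
\begin{equation}
n_B=\frac{T^2\mathcal A}{23},\qquad n_{\tau_R}=\frac{5T^2\mathcal A}{46}.
\end{equation}
The second relation and Eq.~\eqref{rate} give $W$. Equilibrating all the quark Yukawa couplings would change $n_B/\mathcal A$ by $4\%$.

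Sphalerons act at the rate $dn_B/dt=-(3\Gamma_{\rm diff}/2T)\sum(3Q_i+\ell_i)$, with $\Gamma_{\rm diff}=8\times10^{-7}T^4$ \cite{DRT}. Away from sphaleron equilibrium, the sum equals $5\mathcal B/4-\mu_{\tau_R}/2$. Baryon number thus relaxes at the rate $45\Gamma_{\rm diff}/4T^3=1.5\times10^{-3}\GeV$, which exceeds both $W$ and $\Hl_0$.

\section{Baryogenesis from a blast wave}
\label{app:blast}

\paragraph{Charge injected at the front.}
The singlets relax over a length of order $10^2\GeV^{-1}$. This is much larger than the shock thickness and much smaller than the scale of the flow. They therefore see a planar step between an upstream distribution $f_{\rm up}$ and a downstream distribution $f_{\rm dn}$.

Integrate Eqs.~\eqref{bloch} along a trajectory that has crossed the step. The time integrals obey the same linear system that led to Eq.~\eqref{q}, with $\dot f_{\rm eq}$ replaced by the jump $\Delta f_{\rm eq}$. Each mode therefore deposits a $\tau_R$ number $2\xi\Gamma_\Lambda\Delta f_{\rm eq}/\delta$.

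Particles moving upstream have $\Delta f_{\rm eq}=f_{\rm up}-f_{\rm dn}<0$, because the upstream fluid is colder and flows against them faster. They contribute with the same sign as the expansion, so we may drop them in a lower bound. No broken-phase rate is then needed. Particles moving downstream have $\Delta f_{\rm eq}\le f_{\rm dn}$.

Fluid leaves a strong shock with speed $1/3$, or four-velocity $u_d=1/\sqrt8$. Consider particles with fluid-frame energy $E_p$ and speed $v_p$, and let $p_n$ be the normal momentum in the shock frame. Its positive part has the angular average
\begin{equation}
\langle(p_n)_+\rangle=u_dE_p\left[1+\frac{3(v_p-\frac13)_+^2}{4v_p}\right]\le\frac43u_dE_p .
\end{equation}
We integrate over momenta and divide by the entropy flux $su_d$. The injected charge per unit entropy is then $\varrho\Sigma$, where
\begin{equation}
\Sigma\equiv\frac{\xi C_\Lambda m^2}{m_{12}^2\,s},\qquad\varrho\le\frac{4T\bar E}{3m^2}.
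\end{equation}
In the same notation, the expansion source per unit entropy is $-\Sigma\Hl$.

\paragraph{Freeze-out.}
Let $\mathcal G(\lambda)$ be the final baryon number per unit $\tau_R$ number injected a proper time $\lambda$ before an element cools through $\TEW$. This kernel is appreciable only for $|\lambda|\lesssim1/W$. For $\Hl\ll W$, every coefficient except the sphaleron rate is constant over that interval.

A constant source $J$ has the stationary solution $\mathcal A=J/(C_\Lambda+C_\tau)$, $n_B=T^2\mathcal A/23$. Sphalerons are in detailed balance in this state, so it remains a solution however their rate switches off. Hence
\begin{equation}
\int d\lambda\,\mathcal G(\lambda)=\frac{T^2}{23(C_\Lambda+C_\tau)}\equiv G .
\end{equation}
The expansion source contributes $-G\Sigma\int\Hl\,dS$. The front contributes $\varrho\Sigma\int dS\,\mathcal G(\lambda)\simeq G\varrho\Sigma\,(dS/d\lambda)_{\lambda=0}$. Their sum is Eq.~\eqref{two}.

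\paragraph{The self-similar flow.}
For a shock with Lorentz factor $\Gamma_{\rm sh}\gg1$ in a medium of enthalpy density $4p_{\rm b}$, the solution of Ref.~\cite{BM} is
\begin{equation}
\begin{gathered}
p=\tfrac83p_{\rm b}\Gamma_{\rm sh}^2\chi^{-17/12},\qquad\gamma^2=\Gamma_{\rm sh}^2/2\chi,\\
\chi\simeq8\Gamma_{\rm sh}^2(1-r/t),\qquad E=\tfrac{32\pi}{17}p_{\rm b}\Gamma_{\rm sh}^2t^3 .
\end{gathered}
\end{equation}
Here $r$ is the radius, $\gamma$ is the fluid Lorentz factor, and the front is at $\chi=1$. Setting $p=p_{\rm EW}$ there gives Eq.~\eqref{R}, and the shock Lorentz factor at that radius obeys $\Gamma_R^2=\frac38(\TEW/\Tb)^4=6.3$.

An element shocked at time $t_0$ is heated to $X\TEW$, with $X=(R/t_0)^{3/4}$. Its trajectory $dr/dt=1-1/2\gamma^2$ gives $\chi=(t/t_0)^4$, so $T\propto t^{-13/6}$ and $\gamma\propto t^{-7/2}$. Its expansion rate is $\Hl=13\gamma/6t$. With $x=T/\TEW$,
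\begin{equation}
\Hl=\Hl_0X^ax^{27/13},\quad a=\frac{49}{39},\quad\Hl_0=\frac{13\,\Gamma_R}{6\sqrt2\,R}.
\end{equation}

Entropy leaves the front at the rate $dS/dt_0=4\pi t_0^2\,sX^3u_d/\Gamma_{\rm sh}\propto t_0^{5/4}$, where now $s=s(\TEW)$. Therefore
\begin{equation}
dS=3S_0\frac{dX}{X^4},\qquad S_0=\frac49\,\frac{4\pi R^3s}{\sqrt8\,\Gamma_R},
\end{equation}
and $S_0\Hl_0=\frac{13}{54}4\pi R^2s$. Near $X=1$, the time spent above $\TEW$ is $\lambda=(X-1)/\Hl_0$. It follows that
\begin{align}
\int\Hl\,dS&=\frac{3S_0\Hl_0}{3-a}=\frac{169}{408}\,4\pi R^2s,\\
\frac{dS}{d\lambda}\Big|_{\lambda=0}&=3S_0\Hl_0=\frac{13}{18}\,4\pi R^2s .
\end{align}
Substitution in Eq.~\eqref{two} gives Eq.~\eqref{main}.

\section{Conditions of validity}
\label{app:valid}

The following checks are estimates for the benchmark, not rigorous error bounds.

\emph{A. Local, linear response.} The singlet rates $\Gamma_A$ and $|\delta|$ exceed $\Hl_0$ by more than $10^3$, and $|\mu_S|/T\simeq3\times10^{-3}$. Leptons diffuse about $10^2\GeV^{-1}$ in a time $1/W$, far less than the scale of the flow. Singlets in the final burst of Hawking radiation have Lorentz factors above $10^7$ and decay far outside the hot region.

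\emph{B. Corrections in $\Hl/W$.} If sphalerons are treated as instantaneous, Eq.~\eqref{rate} can be integrated along each flow line. At $\TEW$,
\begin{equation}
\frac{n_{\tau_R}}{s}=\varrho(X)\Sigma(X)\,e^{-d(X)/X^a}-\int_1^X\frac{dx}{x}\,\Sigma(x)\,e^{-d(x)/X^a},
\end{equation}
where $d(x)=\int_1^xdx'\,W(x')/(\Hl_0x'^{\,40/13})$. At $x=1$, the logarithmic slopes of $\Sigma$, $\varrho\Sigma$, and $Wx^{-27/13}$ are $n\simeq5.0$, $n'\simeq6.3$, and $c\simeq-0.4$. Expanding one order further in $\Hl_0/W$, the relative corrections to the expansion and front terms are
\begin{align}
(3-a)\Big(\frac{n-c}{3-2a}-1\Big)\frac{\Hl_0}{W}&\simeq0.65,\\
(n'-3-c+2a)\frac{\Hl_0}{W}&\simeq0.23 .
\end{align}
Together they increase $|N_B^{(1)}|$. Their size indicates that Eq.~\eqref{num} is accurate to about a factor of two for this flow.

\emph{C. Innermost plasma.} The front charge is strongly damped in hotter elements. The exponent $d(X)/X^a$ is about 5 at $X=1.3$ and about 9 at $X=2$, and it remains of order 5 or more up to $X\simeq10$. Elements with $X>10$ carry $10^{-3}$ of the heated entropy. Their front charge is further suppressed because $\Gamma_\Lambda\gg\Gamma_A,|\delta|$ makes $\xi$ small. The result therefore does not rely on the initial fireball.

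\emph{D. Self-similarity.} The solution requires $\Gamma_R^2\gg1$ and $R/8\Gamma_R^2\gg L_{\rm LPM}$. At $\Tb=80\GeV$ these ratios are only $6.3$ and $1.6$, so corrections of order unity to the two flow integrals are possible. We have also assumed a uniform ambient medium, ignoring any displacement of the plasma by the earlier Hawking flux. For the two terms to cancel, the front term would have to more than double relative to the expansion term.

\end{document}
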